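\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[prop]{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the large graph limit\\
for an SIR process on the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decreusefond, Dhersin, Moyal and Tran described an SIR epidemic on a
configuration model by three degree measures, and proved that these converge
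to the unique solution of a system of measure-valued equations. We give an
elementary proof of their theorem. It rests on the fact that the number of
edges recorded for an individual never increases, which makes the unbounded
part of the system dissipative in a weighted $\ell^1$ norm. One Gronwall
inequality then gives existence, uniqueness and convergence together, with a
rate. Volz's equations follow.
\end{abstract}

\section{Introduction and notation}

We consider an SIR epidemic on a configuration model (CM) graph. An infectious
individual transmits the disease at rate $r>0$ along each edge to a susceptible
individual, and is removed at rate $\beta>0$. Volz \cite{Volz} proposed a few
ordinary differential equations for the course of this epidemic in a large
population. Decreusefond, Dhersin, Moyal and Tran derived them from a law of
large numbers for three measure-valued processes \cite[Theorem~1]{DDMT}, which
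is the result that we reprove. Their argument establishes tightness in a
Skorokhod space, identifies the limit points up to the time when infectious
edges become scarce, and obtains uniqueness from a system of moments and a
transport equation for generating functions. The same route is followed in
\cite{Tran}, and in \cite{FJP} for a model with vaccination.

Other proofs of Volz's equations have appeared since. Those of Bohman and
Picollelli \cite{BP} and Barbour and Reinert \cite{BR} are for bounded degrees.
Janson, Luczak and Windridge \cite{JLW} use a random time change. They need much
weaker moment assumptions than we do, and their convergence is uniform on the
whole half-line. Jacobsen et al.\ \cite{JBTR} close a finite system of vertex
and edge counts, and Cocomello and Ramanan \cite{CR} start from a general
hydrodynamic limit for locally convergent graphs. The limit theorems of
\cite{JLW,JBTR,CR} are stated for class sizes and edge counts, rather than for
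the three measures and the infinite system that they solve.

It is observed in \cite{DDMT} that a direct Lipschitz argument fails for this
system unless moments of all orders are available. Our point is that a one-sided
Lipschitz bound is enough, and that it holds because the term which loses a
moment has the right sign. The resulting estimate compares any two approximate
solutions. It replaces tightness, localization, identification of limit points
and the transport equation, and it needs no time change or local limit.

The tools are classical. Combining a martingale bound with Gronwall's lemma is
the method of Kurtz \cite{Kurtz}. Reading a nonlinear equation as the forward
equation of one particle goes back to McKean \cite{McKean}. Testing a difference
of solutions against its weighted sign is a standard uniqueness argument for
coagulation equations (e.g., \cite{BC}). The closest work in method is that of
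Barbour and Luczak \cite{BL}, who treat populations with countably many types in
a weighted $\ell^1$ norm. Their theorem requires the unbounded part of the drift
to be a constant matrix, and each jump to affect a bounded number of
individuals. Neither condition holds here.

Let $\N=\{0,1,\dots\}$, let $\chi$ be the identity function on $\N$, and write
$\la\nu,f\ra$ for the integral of $f$ against $\nu$. The space $\M_F(\N)$ of
finite measures carries the weak topology. Each individual has a \emph{type}
$e=(a,k)$ in $E=\{S,I,R\}\times\N$, made of her status $a$ and her \emph{level}
$|e|=k$. The level is her degree if she is susceptible, and her number of edges
to susceptibles otherwise. We identify a measure $\nu$ on $E$ with its three
restrictions $(\nu^S,\nu^{IS},\nu^{RS})$, and set
\[
N^S=\la\nu^S,\chi\ra,\quad N^{IS}=\la\nu^{IS},\chi\ra,\quad
N^{RS}=\la\nu^{RS},\chi\ra,\quad N^{SS}=N^S-N^{IS}-N^{RS}.
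\]
When $N^S>0$, we also set
\[
p^I=\frac{N^{IS}}{N^S},\qquad p^R=\frac{N^{RS}}{N^S},\qquad
p^S=\frac{N^{SS}}{N^S},\qquad c=rp^I\,\frac{\la\nu^S,\chi^2-\chi\ra}{N^S}.
\]
These are functions of $\nu$. Their values at $\nu=\bar\mu_t$ are written
$\bar N^S_t$, $\bar p^I_t$, $\bar c_t$, and so on.

For a signed measure on $E$, let $\|\nu\|_{(j)}=\sum_e(1+|e|^j)|\nu(e)|$. Our
working norm is $\|\cdot\|=\|\cdot\|_{(2)}$. For $K\ge1$ and $j\in\{2,3\}$,
\begin{equation}\label{tail}
\sum_{|e|>K}(1+|e|^j)\,|\nu(e)|\le 2K^{j-5}\|\nu\|_{(5)}.
\end{equation}
Hence coordinatewise, weak and norm convergence coincide on each set
$\{\|\nu\|_{(5)}\le A\}$. These sets are closed, by Fatou's lemma.

Section~\ref{model} describes the finite epidemic. In Section~\ref{limit} we
show that it converges to the solution $\bar\mu$ of the following system. Put
$b_{k,p}(m)=\binom kmp^m(1-p)^{k-m}$ for $0\le m\le k$, and
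$Df(k)=k(f(k-1)-f(k))$, with $Df(0)=0$. For every bounded $f$ on $\N$,
\begin{align}
\bar\mu^S_t(k)&=\bar\mu^S_0(k)\,\theta_t^k,\qquad
 \theta_t=\exp\Bigl(-r\int_0^t\bar p^I_s\,ds\Bigr),\label{eqS}\\
\la\bar\mu^{IS}_t,f\ra&=\la\bar\mu^{IS}_0,f\ra
 +\int_0^t\sum_{k\ge1}rk\bar p^I_s\,\bar\mu^S_s(k)\,
   \la b_{k-1,\bar p^S_s},f\ra\,ds
 +\int_0^t\la\bar\mu^{IS}_s,(r+\bar c_s)Df-\beta f\ra\,ds,\label{eqI}\\
\la\bar\mu^{RS}_t,f\ra&=\la\bar\mu^{RS}_0,f\ra
 +\int_0^t\bigl(\beta\la\bar\mu^{IS}_s,f\ra
   +\bar c_s\la\bar\mu^{RS}_s,Df\ra\bigr)\,ds.\label{eqR}
\end{align}
It is part of being a solution that $\bar N^S_t>0$ and that the series and
integrals converge. This is the system (1.3)--(1.5) of \cite{DDMT}. We have only
summed its multinomial weights over the two indices on which $f$ does not
depend, and used the identities
\[
\sum_k rkp^I\bigl(1+(k-1)p^I\bigr)\nu^S(k)=(r+c)N^{IS},\qquad
\sum_k rkp^I(k-1)p^R\,\nu^S(k)=cN^{RS}.
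\]

Let $\bar S_t$ and $\bar I_t$ be the masses of $\bar\mu^S_t$ and
$\bar\mu^{IS}_t$, and let $g(z)=\sum_k\bar\mu^S_0(k)z^k$. Volz's equations,
which we recover in Section~\ref{secvolz}, are
\begin{equation}\label{volz}
\begin{gathered}
\bar S_t=g(\theta_t),\qquad
\frac{d\bar I_t}{dt}=r\bar p^I_t\theta_tg'(\theta_t)-\beta\bar I_t,\qquad
\frac{d\bar p^S_t}{dt}=r\bar p^I_t\bar p^S_t
  \Bigl(1-\theta_t\frac{g''(\theta_t)}{g'(\theta_t)}\Bigr),\\
\frac{d\bar p^I_t}{dt}=r\bar p^I_t\bar p^S_t\,\theta_t
  \frac{g''(\theta_t)}{g'(\theta_t)}-r\bar p^I_t(1-\bar p^I_t)-\beta\bar p^I_t.
\end{gathered}
\end{equation}

\section{The SIR model on a configuration model graph}\label{model}

In the CM, half-edges are paired uniformly at random. The process of
\cite[Section~2.2]{DDMT} reveals this pairing as the disease spreads, and we
restate it as an urn scheme.

Let $\mu_t$ be the measure on $E$ that counts the individuals of each type. The
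urn contains $N^S(\mu_t)$ balls, which stand for the far ends of the edges
leaving susceptibles. An infectious or removed individual of level $k$ owns $k$
of these balls. The other $N^{SS}(\mu_t)$ balls are \emph{free}. In particular,
every state, including the initial one, has $N^{SS}\ge0$. There are two kinds of
events.

\medskip\noindent\textit{Case} 1 (removal). Each infectious individual is
removed at rate $\beta$, and keeps her balls.

\medskip\noindent\textit{Case} 2 (infection). Each ball with an infectious owner
rings at rate $r$. A susceptible is then chosen with probability proportional to
her degree, say $k$. The ringing ball is discarded, together with $k-1$ other
balls drawn uniformly without replacement. If $m$ of the discarded balls are
free, the chosen individual becomes infectious and takes ownership of $m$ of the
remaining free balls.

\medskip
The numbers of infectious and removed balls drawn are multivariate
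hypergeometric. Given these numbers, the discarded balls of the two kinds form
independent uniform subsets. These are the transitions (2.1)--(2.6) of
\cite{DDMT}. Those formulas do not provide for a \emph{shortage}, in which fewer
than $m$ free balls remain. In that case we let the new infective take all that
remain (see also Remark~\ref{remloops}).

The process $(\mu_t)$ is a Markov chain with finitely many accessible states.
The level of an individual never increases, so $\|\mu_t\|_{(5)}$ is
nonincreasing.

\section{Large graph limit}\label{limit}

\subsection{Scaling and assumptions}

For each $n\ge1$, let $\mu^n$ be such a chain, and put $\mu^{(n)}=\mu^n/n$.

\begin{hyp}\label{hyp}
For some $A<\infty$, we have $\|\mu^{(n)}_0\|_{(5)}\le A$ for all $n$. The
measures $\mu^{(n)}_0$ converge weakly (in probability, if they are random) to a
deterministic $\bar\mu_0$ with $\bar N^{IS}_0>0$.
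\end{hyp}

As in \cite{DDMT}, let $\M_{0,A}=\{\nu\in\M_F(\N):\la\nu,1+\chi^5\ra\le A\}$,
and let $\M_{0+,A}$ be its subset where $\la\nu,\chi\ra>0$.

\begin{rem}
In \cite{DDMT}, each of the three initial measures lies in $\M_{0,A}$, which
gives our bound with $3A$. We let $A$ bound their sum because mass moves between
them. For instance, if $\bar\mu^{RS}_0=A\delta_0$, then $\bar\mu^{RS}_t$ leaves
$\M_{0,A}$ at once.
\end{rem}

\subsection{Convergence of the rescaled process}

\begin{Thm}\label{main}
Under Assumption~\ref{hyp}, the following hold.
\begin{enumerate}
\item[\rm(1)] The system \eqref{eqS}--\eqref{eqR} has a solution $\bar\mu$ in
$\mathcal C(\R_+,\M_{0,A}\times\M_{0+,A}\times\M_{0,A})$. For every $A'\ge A$,
it is the only solution in $\mathcal C(\R_+,\M_{0,A'}^3)$.
\item[\rm(2)] For every $T>0$, $\sup_{t\le T}\|\mu^{(n)}_t-\bar\mu_t\|\to0$ in
probability. In particular, $\mu^{(n)}$ converges in distribution to $\bar\mu$
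in the Skorokhod space $\mathcal D(\R_+,\M_{0,A}^3)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $T>0$. By \eqref{tail}, $\|\mu^{(n)}_0-\bar\mu_0\|\to0$ in probability. Thus
$\bar N^{SS}_0\ge0$ and $\bar N^S_0\ge\bar N^{IS}_0>0$. Choose $k_0\ge1$ with
$\bar\mu^S_0(k_0)>0$, put $\varepsilon=\frac12\bar\mu^S_0(k_0)\exp(-rk_0T)$, and
let
\[
\X=\bigl\{\nu\ge0:\ \|\nu\|_{(5)}\le A,\ N^S(\nu)\ge\varepsilon,\
N^{SS}(\nu)\ge0\bigr\}.
\]
This set is complete for $\|\cdot\|$. A \emph{path} is a c\`adl\`ag map from
$[0,T]$ to $\X$. The constants $C$, and those implicit in $O(\cdot)$, depend
only on $r,\beta,A,\varepsilon,T$.

\medskip\noindent\textit{Step} 1. We write the system as a forward equation for
one individual. For $\nu\in\X$, define jump rates $q_\nu(e,e')$ on $E$ by
\[
\begin{array}{llll}
(S,k)\to(I,m)&\text{at rate }rkp^I\,b_{k-1,p^S}(m),\qquad&
(I,k)\to(I,k-1)&\text{at rate }k(r+c),\\[2pt]
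(I,k)\to(R,k)&\text{at rate }\beta,&
(R,k)\to(R,k-1)&\text{at rate }kc,
\end{array}
\]
where $0\le m\le k-1$. \emph{None of these jumps increases the level.} Let
$L_\nu\varphi(e)=\sum_{e'}q_\nu(e,e')(\varphi(e')-\varphi(e))$. For a path
$\bar\mu$, equations \eqref{eqS}--\eqref{eqR} say that
\begin{equation}\label{forward}
\la\bar\mu_t,\varphi\ra=\la\bar\mu_0,\varphi\ra
 +\int_0^t\la\bar\mu_s,L_{\bar\mu_s}\varphi\ra\,ds
 \qquad\text{for all bounded $\varphi$ on $E$},
\end{equation}
as one sees by taking $\varphi$ supported on each status in turn.

On $\X$, moments of order at most two are bounded and Lipschitz, and
$N^S\ge\varepsilon$. So $p^I$, $p^S$ and $c$ are bounded and Lipschitz, with
$p^I,p^S\in[0,1]$. Coupling Bernoulli variables gives
$\sum_m|b_{k,p}(m)-b_{k,p'}(m)|\le2k|p-p'|$. Hence, for $\nu,\nu'\in\X$,
\begin{equation}\label{rates}
\sum_{e'}q_\nu(e,e')\le C(1+|e|),\qquad
\sum_{e'}|q_\nu(e,e')-q_{\nu'}(e,e')|\le C|e|^2\,\|\nu-\nu'\|.
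\end{equation}
We define the \emph{defect} of a path $\nu$ as
\[
\rho(\nu)=\sup_{t\le T}\ \sup_{e\in E}\
\Bigl|\nu_t(e)-\bar\mu_0(e)-\int_0^t\la\nu_s,L_{\nu_s}\one_e\ra\,ds\Bigr|.
\]
By linearity, \eqref{rates} and dominated convergence, a path solves
\eqref{forward} if and only if its defect is zero.

\medskip\noindent\textit{Step} 2. We prove the key estimate: any two paths
satisfy
\begin{equation}\label{key}
\sup_{t\le T}\|\nu_t-\nu'_t\|\le C\bigl(\rho(\nu)+\rho(\nu')\bigr)^{1/3}.
\end{equation}
Put $\rho=\rho(\nu)+\rho(\nu')$ and fix an integer $K\ge1$. Write
$\nu_t-\nu'_t=u_t+v_t$, where
\[
u_t(e)=\one_{\{|e|\le K\}}\int_0^t
\bigl(\la\nu_s,L_{\nu_s}\one_e\ra-\la\nu'_s,L_{\nu'_s}\one_e\ra\bigr)\,ds.
\]
Then $|v_t(e)|\le\rho$ for $|e|\le K$, and $v_t=\nu_t-\nu'_t$ above level $K$.
By \eqref{tail},
\[
\|v_t\|\le\|v_t\|_{(3)}\le C\gamma,\qquad\text{where }\gamma=K^4\rho+K^{-2}.
\]
Let $w(e)=1+|e|^2$ and $\varphi_t(e)=w(e)\operatorname{sgn}u_t(e)$, with
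$\operatorname{sgn}0=0$. The function $u$ has finitely many nonzero coordinates,
each Lipschitz in $t$. So $\|u_t\|$ is Lipschitz and, for almost every $t$,
\begin{equation}\label{three}
\frac d{dt}\|u_t\|=\Bigl\la\frac{du_t}{dt},\varphi_t\Bigr\ra
=\la u_t,L_{\nu_t}\varphi_t\ra+\la v_t,L_{\nu_t}\varphi_t\ra
+\la\nu'_t,(L_{\nu_t}-L_{\nu'_t})\varphi_t\ra.
\end{equation}
For each possible jump $e\to e'$ we have $|\varphi_t(e')|\le w(e')\le w(e)$, and
therefore
\[
u_t(e)\bigl(\varphi_t(e')-\varphi_t(e)\bigr)
\le|u_t(e)|\bigl(w(e')-w(e)\bigr)\le0.
\]
Thus the first term on the right of \eqref{three} is nonpositive. For the other
two, we use $|\varphi_t(e')-\varphi_t(e)|\le2w(e)$ and \eqref{rates}. This gives
\[
\frac d{dt}\|u_t\|\le C\|v_t\|_{(3)}+C\|\nu'_t\|_{(4)}\,\|\nu_t-\nu'_t\|
\le C\gamma+C\|u_t\|.
\]
Since $u_0=0$, Gronwall's lemma yields $\|u_t\|\le C\gamma$. Hence
$\|\nu_t-\nu'_t\|\le C(K^4\rho+K^{-2})$, with $C$ independent of $K$. To obtain
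\eqref{key}, let $K\to\infty$ if $\rho=0$, and take $K=\lceil\rho^{-1/6}\rceil$
if $0<\rho\le1$. If $\rho>1$, use $\|\nu_t-\nu'_t\|\le2A$.

\medskip\noindent\textit{Step} 3. We compare $q_\nu$ with the rates of the
finite epidemic. Let $q^n_\nu(e,e')$ be the rate at which a given individual of
type $e$ changes to type $e'\ne e$ when $\mu^{(n)}$ is in state $\nu$. We claim
that, for $\nu\in\X$ and $n\ge2/\varepsilon$,
\begin{equation}\label{consistency}
\sum_{e'}|q^n_\nu(e,e')-q_\nu(e,e')|\le C|e|^3/n.
\end{equation}
The urn holds $N=nN^S(\nu)\ge\varepsilon n$ balls, of which $p^IN$ can ring.

A susceptible of degree $k$ is infected at rate exactly $rkp^I$. If her $k-1$
draws were made with replacement from the whole urn, $m$ would have law
$b_{k-1,p^S}$. Such draws repeat a ball or hit the ringing one with probability
at most $\binom k2/N$, and conditionally on doing neither they have the law of
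the true draws. A shortage requires that the urn hold fewer than $2k$ free balls
and that one of them be drawn, which has probability at most $2k(k-1)/(N-1)$.
So the law of her new level is within $Ck^2/n$ of $b_{k-1,p^S}$ in total
variation, and \eqref{consistency} holds for her.

Now take an individual who owns $k$ balls. Let $\iota=1$ if she is infectious
and $\iota=0$ if she is removed. The degree of a new infective has law
$\pi(d)=d\,\nu^S(d)/N^S(\nu)$, which satisfies $\la\pi,\chi^2\ra\le C$ and
$c=rp^I\la\pi,\chi-1\ra$. A given ball of hers is discarded at rate
\[
r\iota+r(p^IN-\iota)\,\frac{\la\pi,\chi-1\ra}{N-1}=r\iota+c+O(1/n).
\]
Two given balls are discarded together when one rings and the other is drawn, or
when both are drawn. This happens at rate at most
\[
\sum_d\pi(d)\Bigl(2r\,\frac dN+rN\,\frac{d^2}{N^2}\Bigr)\le\frac Cn.
\]
She therefore loses several balls at once at rate $O(k^2/n)$, and exactly one at
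rate $k(r\iota+c)+O(k^2/n)$. The removal rates agree, so \eqref{consistency} is
proved.

\medskip\noindent\textit{Step} 4. We show that $\mu^{(n)}$ is, with high
probability, a path with small defect. The number of susceptibles of degree
$k_0$ decreases by unit steps, at a rate at most $rk_0$ times its value. At time
$T$ it thus stochastically dominates a binomial variable with parameters
$\mu^{n,S}_0(k_0)$ and $\exp(-rk_0T)$, and it exceeds $\varepsilon n$ with
probability tending to one. The other constraints in $\X$ always hold. Hence the
event $G_n=\{\mu^{(n)}_t\in\X\text{ for all }t\le T\}$ satisfies $\PP(G_n)\to1$.

Define $L^n_\nu$ from $q^n_\nu$ as $L_\nu$ was defined from $q_\nu$. By Dynkin's
formula, summed over the individuals,
\[
M^n_t(e)=\mu^{(n)}_t(e)-\mu^{(n)}_0(e)
-\int_0^t\bigl\la\mu^{(n)}_s,L^n_{\mu^{(n)}_s}\one_e\bigr\ra\,ds
\]
is a martingale for each $e$. An event that changes the types of $J$ individuals
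adds at most $(2J/n)^2$ to the total quadratic variation $\sum_e[M^n(e)]$. Here
$J=1$ for a removal, and $J\le k+1$ for the infection of an individual of degree
$k$. Nobody is infected twice or removed twice. So, by Doob's inequality,
\[
\E\sup_{t\le T,\,e\in E}M^n_t(e)^2\le4\,\E\sum_e[M^n(e)]_T
\le\frac{16}n\,\E\sum_e\bigl(1+(1+|e|)^2\bigr)\mu^{(n)}_0(e)\le\frac Cn.
\]
On $G_n$, \eqref{consistency} gives
\begin{equation}\label{defect}
\rho(\mu^{(n)})\le Z_n:=\|\mu^{(n)}_0-\bar\mu_0\|
+\sup_{t\le T,\,e\in E}|M^n_t(e)|+\frac Cn,
\end{equation}
and $Z_n\to0$ in probability.

\medskip\noindent\textit{Step} 5. We deduce the theorem from \eqref{key}.

\textit{Existence.} By Step~4, we can select for each large $n$ a realization
$\nu^n$ of $\mu^{(n)}$ which is a path, in such a way that $\rho(\nu^n)\to0$. By
\eqref{key}, this deterministic sequence is uniformly Cauchy, so it converges
uniformly to a path $\bar\mu$. For each $e$, the map
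$\nu\mapsto\la\nu,L_\nu\one_e\ra$ is Lipschitz on $\X$ by \eqref{rates}. Hence
$\rho(\bar\mu)=0$, and $\bar\mu$ is a solution on $[0,T]$. Its coordinates are
continuous, so it is continuous by \eqref{tail}. Next, choose $k\ge1$ with
$\bar\mu^{IS}_0(k)>0$. By \eqref{forward} and \eqref{rates},
$\frac d{dt}\bar\mu^{IS}_t(k)\ge-C(1+k)\bar\mu^{IS}_t(k)$. Thus
$\bar\mu^{IS}_t(k)>0$, and $\bar\mu^{IS}_t\in\M_{0+,A}$ for all $t\le T$.

\textit{Uniqueness.} Consider any solution in $\mathcal C([0,T],\M_{0,A'}^3)$.
Its proportion $p^S$ is nonnegative, by Lemma~\ref{moments} in the Appendix.
Hence $p^I\le1$, and \eqref{eqS} gives $N^S\ge2\varepsilon$. After replacing $A$
by $3A'$ in the definition of $\X$, this solution and $\bar\mu$ are two paths
with defect zero. They coincide by \eqref{key}. In particular, the solutions
obtained for different $T$ extend one another, which proves~(1).

\textit{Convergence.} On $G_n$, \eqref{key} and \eqref{defect} give
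$\sup_{t\le T}\|\mu^{(n)}_t-\bar\mu_t\|\le CZ_n^{1/3}$. This proves~(2).
\end{proof}

\begin{rem}
The proof shows that the error in (2) is at most of order
$(\|\mu^{(n)}_0-\bar\mu_0\|+n^{-1/2})^{1/3}$ in probability. We do not claim
that this rate is sharp. The proof also works with fourth moments in place of
fifth moments throughout. Then $K^{-2}$ becomes $K^{-1}$ in Step~2, and the
exponent $1/3$ becomes $1/5$.
\end{rem}

\begin{rem}\label{remloops}
We used only two features of the rule by which a new infective of degree $k$
receives her balls. She takes at most $m$ of the remaining free balls, and she
takes exactly $m$ except with probability $O(k^2/N)$. The theorem therefore
holds for any rule with these features. One such rule lets two of her free
half-edges form a self-loop, as they may in the CM multigraph.
\end{rem}

\subsection{Derivation of Volz's equations}\label{secvolz}

As in \cite[Section~3.3]{DDMT}, these equations come from the masses and first
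moments of $\bar\mu$.

\begin{prop}
The solution $\bar\mu$ of Theorem~\ref{main} satisfies \eqref{volz}.
\end{prop}

\begin{proof}
By \eqref{eqS}, we have $\bar S_t=g(\theta_t)$,
$\bar N^S_t=\theta_tg'(\theta_t)$ and
$\bar c_t=r\bar p^I_t\theta_tg''(\theta_t)/g'(\theta_t)$. Taking $f=1$ in
\eqref{eqI} gives the equation for $\bar I$. By Lemma~\ref{moments}, the
logarithmic derivative of $\bar N^S$ is $-(\bar c+r\bar p^I)$, and the quotient
rule gives
\[
\frac{d\bar p^S}{dt}=(r\bar p^I-\bar c)\,\bar p^S,\qquad
\frac{d\bar p^I}{dt}=\bar c\,\bar p^S-r\bar p^I(1-\bar p^I)-\beta\bar p^I.
\]
Substituting the value of $\bar c$ completes the proof.
\end{proof}

\appendix
\section{Appendix: First moments of a solution}

In the proof of Theorem~\ref{main}, the next lemma serves only to show that the
condition $\bar p^S\ge0$ need not be included in the definition of a solution.

\begin{lemma}\label{moments}
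Every solution of \eqref{eqS}--\eqref{eqR} in $\mathcal C([0,T],\M_{0,A'}^3)$
satisfies
\begin{gather*}
\frac{d\bar N^S}{dt}=-\bar c\bar N^S-r\bar N^{IS},\qquad
\frac{d\bar N^{IS}}{dt}=\bar c\bar N^{SS}-(r+\bar c+\beta)\bar N^{IS},\\
\frac{d\bar N^{RS}}{dt}=\beta\bar N^{IS}-\bar c\bar N^{RS},\qquad
\frac{d\bar N^{SS}}{dt}=-2\bar c\bar N^{SS}.
\end{gather*}
In particular, if $\bar N^{SS}_0\ge0$, then $\bar p^S_t\ge0$ for all $t\le T$.
\end{lemma}

\begin{proof}
The right-hand sides are continuous in $t$, by \eqref{tail}. The first equation
follows by differentiating \eqref{eqS}, and the fourth follows from the other
three by subtraction. The second and third are \eqref{eqI} and \eqref{eqR} with
$f=\chi$. To justify this unbounded choice, take $f_h(k)=(1-(1-h)^k)/h$ with
$0<h<1$, and let $h\downarrow0$. Then $f_h\to\chi$ and
$Df_h(k)=-k(1-h)^{k-1}\to-k$. Both are dominated by $\chi$, which handles every
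term except the series in \eqref{eqI}. For the series we use monotone
convergence. Indeed, for every real $p\le1$, the function
$h\mapsto(1-hp)^{k-1}$ is convex on $[0,1]$, so
\[
\la b_{k-1,p},f_h\ra=\frac{1-(1-hp)^{k-1}}h\ \uparrow\ (k-1)p
\qquad\text{as }h\downarrow0.\qedhere
\]
\end{proof}

\end{document}
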